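\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Zz}{Z}
\DeclareMathOperator{\Nn}{N}
\DeclareMathOperator{\Cen}{C}

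\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Regular unipotent elements and the inductive McKay condition]
{On regular unipotent elements and the inductive McKay condition in
defining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Brunat's theorem that the simple groups $E_6(q)$
and ${}^2E_6(q)$ of characteristic $p>3$ are ``good'' for $p$ in the sense
of Isaacs, Malle and Navarro. All the Clifford theory required, for the
group as well as for its Borel subgroup, is deduced from one fact: when the
center is connected, a character of degree prime to $p$ takes the value
$\pm1$ on regular unipotent elements. The proof has no case distinctions
and works in every type in good characteristic.
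\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite reductive group of simply-connected type in good
characteristic $p$, and let $U$ be a Sylow $p$-subgroup, with normalizer
$B$. The set $\Irr_{p'}(G)$ of irreducible characters of degree prime to
$p$ consists of the semisimple characters of $G$. The reduction of the
McKay Conjecture by Isaacs, Malle and Navarro~\cite{IMN} asks for a
bijection $\Irr_{p'}(G)\to\Irr_{p'}(B)$ which respects automorphisms,
central characters and certain cohomology classes. The simple group
$G/\Zz(G)$ is then called ``good'' for $p$; the definition is recalled in
\S\ref{sec:good}.

Brunat proved that $E_6(q)$ and ${}^2E_6(q)$ are ``good'' for their
defining prime $p>3$ \cite[Theorems 4.9 and 4.10]{Br}. He counts
semisimple classes in the Brauer complex, compares the fixed points of each
group of field and graph automorphisms on the two sides, and extends
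characters by means of Gelfand-Graev characters of disconnected groups.

Sp\"ath~\cite{Sp} then treated all simple groups of Lie type. She starts
from Maslowski's bijection $\Irr_{p'}(\wt G)\to\Irr_{p'}(\wt B)$ for a
regular embedding $G\leq\wt G$~\cite{Ma}, which generalizes a construction
of Turull~\cite{Tu}. Her criterion \cite[Theorem 2.12]{Sp} descends it to
$G$, provided that suitable characters have three properties: they extend
to their inertia groups in $\wt G$, their stabilizers factorize, and they
extend under field and graph automorphisms. For $G$, these are obtained
from Lusztig's theorem on multiplicity-free restrictions, from a result of
Asai on Gelfand-Graev characters of groups with disconnected center, and
from the duality of Digne and Michel for disconnected groups~\cite{DMnc}.
Their analogues for $B$ are proved separately. Recently, Farmar and
Taylor~\cite{FT} replaced Maslowski's case-by-case coordinates by orbit
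sums under the Weyl group. Using Gelfand-Graev characters and Alvis-Curtis
duality, they obtain a uniform equivariant bijection for $G$ itself. Their
main theorem concerns Schur indices, and does not include the cohomological
condition of~\cite{IMN}.

Here we show that the three properties need no separate verification,
either for $G$ or for $B$. Let $E$ be the group of field and graph
automorphisms. An alternating sum of exterior powers gives a virtual
character $\delta$ of $U\rtimes E$ such that
$$\langle\chi_U,\delta_U\rangle=\chi(u)=\pm1$$
for every $p'$-character $\chi$ of $\wt G$ or of $\wt B$, where $u$ is a
regular unipotent element. By taking determinants, it follows that the
stabilizer of $\chi$ in $\Irr(\wt G/G)\rtimes E$ acts linearly, and not
just projectively, on the module of $\chi$. This stabilizer then determines
both the inertia group and the factor set of a suitable character below
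$\chi$; see Proposition~\ref{prop:clifford}. Brunat's theorem follows in
Theorem~\ref{thm:main}. From the character theory of reductive groups we
use only the classical results for connected center collected in
Theorem~\ref{thm:DL}.

The new step is Proposition~\ref{prop:clifford}, together with its
application to both groups through Lemma~\ref{lem:delta}. The bijection for
$\wt G$ is Maslowski's, in the orbit-sum form of Farmar and Taylor. We
construct it in full, for a split regular embedding in which the
coordinates are visible. The plan of descending from $\wt G$, the shape of
the factor set, and the final passage to a central extension are taken
from~\cite[\S2]{Sp}. The class function $\delta_U$ is the one which induces
the dual of the Gelfand-Graev character; see \cite[\S10]{DL} and
\cite[\S8.3]{Ca}. Decomposing a restriction by the operators which
intertwine a representation with its twists is also a classical idea; see
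for instance~\cite{GK}.

Section~\ref{sec:classes} puts coordinates on semisimple classes. As a
by-product, it recovers Brunat's count of the classes with disconnected
centralizer. In Section~\ref{sec:characters} we parametrize the
$p'$-characters of $\wt G$ and $\wt B$, define $\delta$, and prove the
result in Clifford theory. Section~\ref{sec:application} contains the proof
of the inductive McKay condition.

\section{Semisimple classes}\label{sec:classes}

\subsection{Notation}\label{sec:notation}
Let $\bG$ be a simple simply-connected algebraic group over
$k=\overline{\F}_p$. Except in \S\ref{sec:disconnected}, the prime $p$ is
good for $\bG$; in type $E_6$ this means $p>3$. Fix a Borel subgroup
$\bB=\bU\rtimes\bT$, with simple roots $\Delta$, Weyl group $W$ and root
elements $x_\alpha(t)$. The standard Frobenius map $F_p$ and the graph
automorphism attached to a symmetry $\gamma$ of the Dynkin diagram are
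given by
$$F_p(x_\alpha(t))=x_\alpha(t^p),\qquad
\gamma(x_\alpha(t))=x_{\gamma\alpha}(t)\qquad(\alpha\in\pm\Delta).$$
Let $F=F_p^f\gamma_0$, where $f\geq1$ and $\gamma_0$ may be trivial, and
put $q=p^f$. The group of $F$-fixed points of a group written in bold is
denoted by the corresponding ordinary letter. Thus $U$ is a Sylow
$p$-subgroup of $G$, and $B=\Nn_G(U)$. Restrictions of characters are
indicated by subscripts.

Let $\bD$ be the image of $\bT$ in the adjoint group, under
$t\mapsto\bar t$. This torus acts on $\bG$, and the simple roots identify
it with $(k^\times)^\Delta$. We set
$$\wt\bG=\bG\rtimes\bD,\qquad\wt\bB=\bB\rtimes\bD,\qquad
\wt\bT=\bT\times\bD,$$
and let $F_p$ and the graph automorphisms act on both factors. The group
$\wt\bG$ is connected reductive, its center is the torus
$\bZ=\{t\bar t^{-1}\mid t\in\bT\}$, and $\wt\bT=\bZ\times\bD$. So the
cocharacter lattice of $\wt\bT$ is
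$$Y=Y(\bZ)\oplus\bigoplus_{\alpha\in\Delta}\Z\omega_\alpha,$$
where $(\omega_\alpha)$ is the basis of $Y(\bD)$ dual to $\Delta$.

Let $E$ be the group of automorphisms of $\wt G$ induced by those maps
$F_p^i\gamma$ which commute with $F$. We put $\Lambda=\Irr(D)$, and view
its elements as linear characters of $\wt G=G\rtimes D$ and of
$\wt B=B\rtimes D$.

For a torus $\bS$, put $\bS^*=\Hom(Y(\bS),k^\times)$. The pull-back of
$s\in\bS^*$ along a homomorphism of tori $e$ is written $s\circ e$. Fix an
isomorphism $(\Q/\Z)_{p'}\simeq k^\times$ and an embedding
$k^\times\to\C^\times$. If $\bS$ has a Frobenius map $F$, the resulting
isomorphism $\bS^F\simeq Y(\bS)/(F-1)Y(\bS)$ of \cite[\S3.2]{Ca} gives an
identification
\begin{equation}\label{eq:torus}
\Irr(\bS^F)=\{s\in\bS^*\mid s\circ F=s\}.
\end{equation}
It is compatible with pull-back along homomorphisms commuting with $F$.

\subsection{Coordinates on the semisimple classes of the dual group}
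These classes correspond to the $W$-orbits on $\wt\bT^*$. We compare them
with the set
$$\cM=\bZ^*\times k^\Delta.$$
For $J\subseteq\Delta$, the common kernel in $\wt\bT$ of the roots in $J$
is the torus
$\bZ_J=\bZ\times\prod_{\alpha\notin J}\omega_\alpha(k^\times)$. We identify
$\eta\in\bZ_J^*$ with the point $(\eta|_{\bZ},x)$ of $\cM$, where
$x_\alpha=\eta(\omega_\alpha)$ for $\alpha\notin J$ and $x_\alpha=0$ for
$\alpha\in J$. Then
\begin{equation}\label{eq:strata}
\cM=\bigsqcup_{J\subseteq\Delta}\bZ_J^*.
\end{equation}

Let $e=F_p^i\gamma$, so that
$e\circ\omega_\alpha=p^i\omega_{\gamma\alpha}$. Let $\lambda\in\bD^*$,
viewed as a $W$-invariant element of $\wt\bT^*$ through the projection
$\wt\bG\to\wt\bG/\bG=\bD$. Pull-back along $e$ and multiplication by
$\lambda$ act on the right-hand side of~(\ref{eq:strata}). In coordinates,
\begin{equation}\label{eq:operations}
(\zeta,x)\circ e=\bigl(\zeta\circ e,\,(x_{\gamma\alpha}^{p^i})_\alpha\bigr),
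\qquad
\lambda\cdot(\zeta,x)=\bigl(\lambda|_{\bZ}\,\zeta,\,
(\lambda(\omega_\alpha)x_\alpha)_\alpha\bigr).
\end{equation}
The next lemma is a form of a theorem of Chevalley and Steinberg; see
\cite[VI.\S3.4]{Bo} and \cite[\S6]{St}.

\begin{lemma}\label{lem:coordinates}
The map
$$\pi:\wt\bT^*/W\longrightarrow\cM,\qquad
s\longmapsto\Bigl(s|_{\bZ},\,
\Bigl(\sum_{y\in W\omega_\alpha}s(y)\Bigr)_\alpha\Bigr)$$
is bijective. It commutes with pull-back along each $F_p^i\gamma$ and with
multiplication by each $\lambda\in\bD^*$.
\end{lemma}

\begin{proof}
The points of $\wt\bT^*/W$ are the $k$-algebra homomorphisms
$k[Y]^W\to k$. The algebra $k[Y]^W$ has as a basis the orbit sums $m_y$ of
the dominant elements $y=y_0+\sum n_\alpha\omega_\alpha$, where
$y_0\in Y(\bZ)$ and $n_\alpha\geq0$. The product
$m_{y_0}\prod m_{\omega_\alpha}^{n_\alpha}$ equals $m_y$ plus a linear
combination of the $m_{y'}$ with $y'$ dominant and smaller than $y$ in the
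dominance order. There are only finitely many such $y'$, so these products
also form a basis. Hence $k[Y]^W$ is a polynomial ring in the
$m_{\omega_\alpha}$ over $k[Y(\bZ)]$, which means that $\pi$ is bijective.

The map $F_p^i\gamma$ sends $W\omega_\alpha$ bijectively onto
$p^iW\omega_{\gamma\alpha}$, the $p$-th power map of $k$ is additive, and
$\lambda$ is constant on $W\omega_\alpha$. With~(\ref{eq:operations}), this
gives the second assertion.
\end{proof}

\subsection{Disconnected centralizers}\label{sec:disconnected}
The same coordinates give the count of \cite[Proposition 2.11]{Br}. It is
valid for all $p$, and is not used later.

\begin{proposition}
Let $\bG\to\bH$ be the simply-connected covering of a simple group $\bH$,
compatible with $F$, and let $C\leq\Zz(\bG)$ be its kernel on points. The
number of $F$-stable semisimple classes of $\bH$ with disconnected
centralizer is $0$ if $C=1$. If $C$ has prime order, it is $q^d$, where $d$
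is the number of fundamental weights which are trivial on $C$.
\end{proposition}

\begin{proof}
A semisimple element $s\in\bG$ has connected centralizer
\cite[3.5.6]{Ca}. So the centralizer of its image in $\bH$ has component
group $\{z\in C\mid zs\text{ is conjugate to }s\}$. This settles the case
$C=1$. If $|C|$ is prime, it shows that the classes with disconnected
centralizer correspond bijectively and $F$-equivariantly to the $C$-fixed
points of $\bT/W$. By the proof of Lemma~\ref{lem:coordinates}, applied to
the weight lattice, the orbit sums of the fundamental weights
$\varpi_\alpha$ identify $\bT/W$ with $k^\Delta$. An element $z\in C$
multiplies the coordinate $\alpha$ by $\varpi_\alpha(z)$. The $C$-fixed
points therefore form a coordinate subspace of dimension $d$. The map $F$
permutes its coordinates and raises them to the power $q$, so it has $q^d$
fixed points there.
\end{proof}

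For the adjoint groups of types $A_n$ (with $n+1$ prime), $B_n$, $C_n$,
$E_6$ and $E_7$ with $C\neq1$, we find $d=0$, $n-1$, $\lfloor n/2\rfloor$,
$2$ and $4$, respectively.

\section{Semisimple characters}\label{sec:characters}

\subsection{The $p'$-characters of $\wt G$}
Let $\bU_0$ be the product of the root subgroups of the non-simple positive
roots. The $x_\alpha$ identify $\bU/\bU_0$ with $k^\Delta$, and we write
$(v_\alpha)$ for the image of $v\in\bU$. The element $v$ is regular if and
only if all the $v_\alpha$ are non-zero, and then $\wt\bB$ is the only
Borel subgroup of $\wt\bG$ containing it. Since $p$ is good and $\bZ$ is
connected, the regular unipotent elements of $\wt G$ form one conjugacy
class; see \cite[\S5.1]{Ca} for these facts. Consequently,
\begin{equation}\label{eq:regular}
\text{the regular elements of $U$ form a single $\wt B$-class.}
\end{equation}
We fix one of them, $u$. As $u$ is a $p$-element, every character $\chi$
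with $\chi(u)\in\Z$ satisfies
\begin{equation}\label{eq:congruence}
\chi(1)\equiv\chi(u)\pmod p.
\end{equation}

Let $\bS=g\wt\bT g^{-1}$ be an $F$-stable maximal torus of $\wt\bG$, let
$\xi\in\Irr(\bS^F)\subseteq\bS^*$, and write $R_{\bS}(\xi)$ for the
Deligne-Lusztig character. The $W$-orbit of
$\xi\circ\Int(g)\in\wt\bT^*$ is $F$-stable and independent of $g$. We call
it the label of $(\bS,\xi)$; it records the geometric conjugacy class of
this pair. The following results of Deligne-Lusztig and
Green-Lehrer-Lusztig are standard. For (1) and (2), see \cite[5.7, 6.3,
7.7, 10.7]{DL} and \cite{GLL}, or \cite[Chapters 7 and 8]{Ca}. For (3), see
\cite[\S1]{DL} and \cite[13.22]{DM}.

\begin{theorem}\label{thm:DL}
\leavevmode
\begin{enumerate}
\item Every $\chi\in\Irr(\wt G)$ occurs in some $R_{\bS}(\xi)$, and all
such pairs $(\bS,\xi)$ have the same label $\ell(\chi)$.
\item We have $\chi(u)\in\{0,1,-1\}$ for all $\chi\in\Irr(\wt G)$, and
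$\ell$ maps the set of $\chi$ with $\chi(u)\neq0$ bijectively onto
$(\wt\bT^*/W)^F$.
\item The constituents of $R_{\bS}(\xi)$ lie over $\xi_Z$. If
$\lambda\in\Lambda$, and if $e=F_p^i\gamma$ commutes with $F$, then
$\lambda R_{\bS}(\xi)=R_{\bS}(\lambda\xi)$ and
$R_{\bS}(\xi)\circ e=R_{e^{-1}(\bS)}(\xi\circ e)$.
\end{enumerate}
\end{theorem}

By~(\ref{eq:congruence}), the set in (2) is $\Irr_{p'}(\wt G)$. By (3) and
the identity $e\circ\Int(e^{-1}(g))=\Int(g)\circ e$, we have
\begin{equation}\label{eq:label}
\ell(\lambda\chi)=\lambda\ell(\chi),\qquad
\ell(\chi\circ e)=\ell(\chi)\circ e,\qquad
\chi\text{ lies over }\ell(\chi)|_{\bZ}\in\Irr(Z).
\end{equation}

\subsection{The $p'$-characters of $\wt B$}
Let $\cO$ be the set of $\gamma_0$-orbits on $\Delta$. Choosing a root in
each orbit gives isomorphisms
$$U/U_0\simeq\prod_{o\in\cO}\F_{q^{|o|}}\qquad\text{and}\qquad
D\simeq\prod_{o\in\cO}\F_{q^{|o|}}^\times,$$
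under which $D$ acts on $U/U_0$ by multiplication. For $o\in\cO$, define a
non-trivial linear character of $U$ by
$$\phi_o(v)=\exp\Bigl(\frac{2\pi\sqrt{-1}}{p}
\Tr_{\F_{q^{|o|}}/\F_p}(v_\alpha)\Bigr)\qquad(\alpha\in o).$$
The trace is invariant under $p$-th powers. So $\phi_o$ does not depend on
the choice of $\alpha$, and $E$ permutes these characters:
$\phi_{e(o)}\circ e=\phi_o$. For a $\gamma_0$-stable subset $J$ of
$\Delta$, put $\phi_J=\prod_{o\subseteq J}\phi_o$.

\begin{lemma}\label{lem:borel}
The characters
$$\psi_{J,\eta}=\Ind_{U\rtimes Z_J}^{\wt B}(\phi_J\otimes\eta),\qquad
J\subseteq\Delta\text{ $\gamma_0$-stable},\quad\eta\in\Irr(Z_J),$$
are pairwise distinct and form the set $\Irr_{p'}(\wt B)$.
\end{lemma}

\begin{proof}
The multiplicative group of a finite field acts simply transitively on the
non-trivial additive characters. Hence the $\phi_J$ represent the
$\wt T$-orbits on $\Irr(U/U_0)$, and the stabilizer of $\phi_J$ is $Z_J$.
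By Clifford theory, the $\psi_{J,\eta}$ are the distinct irreducible
characters of $\wt B/U_0$. Their degrees divide $|\wt T|$, which is prime
to $p$. Any other $\psi\in\Irr(\wt B)$ has no non-zero $U_0$-fixed vector,
so its values on $uU_0$ sum to zero. These values are all equal
by~(\ref{eq:regular}). Thus $\psi(u)=0$, and $p$ divides $\psi(1)$
by~(\ref{eq:congruence}).
\end{proof}

\begin{lemma}\label{lem:delta}
There is a virtual character $\delta$ of $U\rtimes E$ such that
$\langle\chi_U,\delta_U\rangle=\pm1$ for every $\chi$ in
$\Irr_{p'}(\wt G)$ or in $\Irr_{p'}(\wt B)$.
\end{lemma}

\begin{proof}
Let $L$ be the $\C[U\rtimes E]$-module with basis $(b_o)_{o\in\cO}$, on
which $v\in U$ and $e\in E$ act by $vb_o=\phi_o(v)b_o$ and
$eb_o=b_{e(o)}$. Let $\delta$ be the character of
$\sum_i(-1)^i\bigwedge^iL$. Then
$$\delta_U=\prod_{o\in\cO}(1-\phi_o)=\sum_J(-1)^{|J/\gamma_0|}\phi_J.$$
The product shows that $\delta_U$ vanishes on the non-regular elements, and
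the sum shows that $\langle1_U,\delta_U\rangle=1$. So
$\langle\chi_U,\delta_U\rangle=\chi(u)$ by~(\ref{eq:regular}), and
Theorem~\ref{thm:DL}(2) gives the claim for $\wt G$. As for $\wt B$, the
restriction of $\psi_{J,\eta}$ to $U$ is the sum of the $\wt T$-orbit of
$\phi_J$, and its scalar product with $\delta_U$ is
$(-1)^{|J/\gamma_0|}$.
\end{proof}

\subsection{A result in Clifford theory}\label{sec:clifford}
In this subsection only, $E$ is any finite group acting on a finite group
$\wt H$, and $H$ is an $E$-stable normal subgroup with abelian quotient
$D=\wt H/H$. We again put $\Lambda=\Irr(D)$. Since
$\Ind_H^{\wt H}(\chi_H)=\sum_{\lambda\in\Lambda}\lambda\chi$, restriction
induces an $E$-equivariant bijection
\begin{equation}\label{eq:orbits}
\Irr(\wt H)/\Lambda\longrightarrow\Irr(H)/D.
\end{equation}

The group $\Lambda\rtimes E$ acts on the algebra $\C\wt H$: the element
$\sigma=\lambda e$ sends $h\in\wt H$ to $\lambda(e(h))\,e(h)$. It therefore
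acts on $\Irr(\wt H)$ by $\chi\mapsto\chi\circ\sigma$. Given a subgroup
$\Sigma$ of $\Lambda\rtimes E$, let $E_\Sigma$ be its image in $E$, and put
$$\Lambda_\Sigma=\Sigma\cap\Lambda,\qquad
D_\Sigma=\bigcap_{\lambda\in\Lambda_\Sigma}\ker\lambda\ \leq D.$$
Both groups are $E_\Sigma$-stable. For $e\in E_\Sigma$ choose
$\lambda_e\in\Lambda$ with $\lambda_ee\in\Sigma$, and define
$$c_\Sigma(de,d'e')=\lambda_e(e(d'))\qquad
(de,\,d'e'\in D_\Sigma\rtimes E_\Sigma).$$
As $\lambda_e$ is unique modulo $\Lambda_\Sigma$, the function $c_\Sigma$
depends only on $\Sigma$. It equals $1$ if one of its arguments is $1$.

\begin{proposition}\label{prop:clifford}
Let $\chi\in\Irr(\wt H)$ have stabilizer $\Sigma$ in $\Lambda\rtimes E$.
Suppose that $\langle\chi_U,\delta_U\rangle=\pm1$ for some $E$-stable
subgroup $U\leq H$ and some virtual character $\delta$ of $U\rtimes E$.
Then $\chi_H$ has an irreducible constituent $\theta$ with the following
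properties.
\begin{enumerate}
\item The stabilizer $A_\theta$ of $\theta$ in $\wt H\rtimes E$ is the
preimage of $D_\Sigma\rtimes E_\Sigma$.
\item There is a projective representation $P$ of $A_\theta$, with factor
set inflated from $c_\Sigma$, which affords $\theta$ on $H$ and sends each
$z\in\Zz(\wt H)$ to the scalar $\chi(z)/\chi(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\rho:\C\wt H\to\End(V)$ afford $\chi$. For $\sigma\in\Sigma$, choose
$R(\sigma)\in\GL(V)$ with
\begin{equation}\label{eq:R}
R(\sigma)\rho(x)R(\sigma)^{-1}=\rho(\sigma(x))\qquad(x\in\C\wt H).
\end{equation}
By Schur's lemma, $R$ is a projective representation of $\Sigma$. Let
$\kappa\in H^2(\Sigma,\C^\times)$ be its class. Let $L$ be a
$\C[U\rtimes E]$-module. Since $\Lambda$ is trivial on $U$, each
$\sigma=\lambda e\in\Sigma$ acts on $\Hom_U(L,V)$ by
$\varphi\mapsto R(\sigma)\circ\varphi\circ e^{-1}$. This is a projective
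representation with the same factor set as $R$. Taking determinants, we see
that the order of $\kappa$ divides $\dim\Hom_U(L,V)$. This holds for all
$L$, so the order of $\kappa$ divides
$\langle\chi_U,\delta_U\rangle=\pm1$. After rescaling, we may thus assume
that $R$ is an ordinary representation.

The abelian group $D$ acts on $\End_H(V)$ by conjugation, so
$$\End_H(V)=\bigoplus_{\lambda\in\Lambda}
\{\varphi\mid\varphi\rho(h)=\lambda(h)\rho(h)\varphi
\text{ for all }h\in\wt H\}.$$
By Schur's lemma, the summand for $\lambda$ is $\C R(\lambda)$ if
$\lambda\in\Lambda_\Sigma$, and is zero otherwise. Hence $R$ induces an
algebra isomorphism $\C\Lambda_\Sigma\simeq\End_H(V)$. It follows that the
eigenspaces of $\Lambda_\Sigma$ on $V$, one for each character of
$\Lambda_\Sigma$, are irreducible and pairwise non-isomorphic $H$-modules.
Let $V_0$ be the space of $\Lambda_\Sigma$-fixed vectors, and let $\theta$
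be its character. For $h\in\wt H$, the space $\rho(h)V_0$ is the eigenspace
for $\lambda\mapsto\lambda(h)$. So the stabilizer $I$ of $\theta$ in
$\wt H$ is the preimage of $D_\Sigma$, and it preserves $V_0$.

The group $\Sigma/\Lambda_\Sigma\simeq E_\Sigma$ also acts on $V_0$. For
$h\in I$ and $e\in E_\Sigma$, set
$$P(he)=\rho(h)R(\lambda_ee)|_{V_0}.$$
Then~(\ref{eq:R}) gives
$$P(he)P(h'e')=\lambda_e(e(h'))\,P(he\cdot h'e').$$
In particular $I\rtimes E_\Sigma$ fixes $\theta$. Conversely, suppose that
$he\in\wt H\rtimes E$ fixes $\theta$. Then $\chi\circ e$ lies over
$\theta$, so it belongs to $\Lambda\chi$ by~(\ref{eq:orbits}). Thus
$e\in E_\Sigma$, and then $h\in I$. This proves (1), and $P$ has the
properties in (2).
\end{proof}

\section{Application to the groups $E_6(q)$ and ${}^2E_6(q)$}
\label{sec:application}

\subsection{Equivariant bijections}
We return to the notation of \S\ref{sec:notation}.

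\begin{lemma}\label{lem:bijection}
There is a $\Lambda\rtimes E$-equivariant bijection
$\Irr_{p'}(\wt G)\to\Irr_{p'}(\wt B)$ under which corresponding characters
lie over the same character of $Z$.
\end{lemma}

\begin{proof}
By~(\ref{eq:torus}) and~(\ref{eq:strata}), the set $\cM^F$ is the disjoint
union of the sets $\Irr(Z_J)$ for $\gamma_0$-stable $J$. So
Theorem~\ref{thm:DL} and Lemmas~\ref{lem:coordinates} and~\ref{lem:borel}
give bijections
$$\Irr_{p'}(\wt G)\xrightarrow{\ \ell\ }(\wt\bT^*/W)^F
\xrightarrow{\ \pi\ }\cM^F
\xrightarrow{\ \eta\mapsto\psi_{J,\eta}\ }\Irr_{p'}(\wt B).$$
Each of them commutes with $\Lambda$ and $E$ and preserves the underlying
character of $Z$. For the first this is~(\ref{eq:label}), and for the
second it is Lemma~\ref{lem:coordinates}. For the third, the definition
shows that $\lambda\psi_{J,\eta}=\psi_{J,\lambda\eta}$, that
$\psi_{J,\eta}\circ e=\psi_{e^{-1}(J),\,\eta\circ e}$, and that
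$\psi_{J,\eta}$ lies over $\eta_Z$.
\end{proof}

Put $A=\wt G\rtimes E=G\rtimes(D\rtimes E)$ and
$A'=\wt B\rtimes E=B\rtimes(D\rtimes E)$. Then $A'=\Nn_A(U)=\Nn_A(B)$.

\begin{proposition}\label{prop:descent}
There is an $A'$-equivariant bijection
$\Irr_{p'}(G)\to\Irr_{p'}(B)$, $\theta\mapsto\theta'$, with the following
property. For each $\theta$, there are projective representations $P$ of
$A_\theta$ and $P'$ of $A'_{\theta'}$, affording $\theta$ on $G$ and
$\theta'$ on $B$, such that:
\begin{enumerate}
\item their factor sets are inflated from the same normalized factor set
$c$ of $A_\theta/G=A'_{\theta'}/B$, whose values are roots of unity;
\item on $Z$, both are scalar and given by the same $\zeta\in\Irr(Z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose one character $\chi$ in each $\Lambda\rtimes E$-orbit on
$\Irr_{p'}(\wt G)$, and let $\chi'$ be its image under
Lemma~\ref{lem:bijection}. Then $\chi$ and $\chi'$ have the same stabilizer
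$\Sigma$. By Lemma~\ref{lem:delta}, Proposition~\ref{prop:clifford} applies
to both. It provides $\theta\in\Irr(G)$ and $\theta'\in\Irr(B)$ with the
same stabilizer $D_\Sigma\rtimes E_\Sigma$ in $D\rtimes E$, together with
$P$ and $P'$ satisfying (1) and (2) for $c=c_\Sigma$.

Since $p$ does not divide $|D|$, the bijection~(\ref{eq:orbits}) matches
$p'$-characters with $p'$-characters \cite[11.29]{Is}. So, as $\chi$
varies, $\theta$ and $\theta'$ run through systems of representatives for
the $D\rtimes E$-orbits on $\Irr_{p'}(G)$ and $\Irr_{p'}(B)$. Hence
$\theta^a\mapsto\theta'^{\,a}$, for $a\in D\rtimes E$, is a well-defined
bijection. It is $A'$-equivariant because $B$ acts trivially on both sets.
Conjugating $P$ and $P'$ by $a$ gives (1) and (2) for the remaining pairs.
\end{proof}

\subsection{The inductive McKay condition}\label{sec:good}
We recall the definition of \cite[\S10]{IMN}. Let $X$ be a non-abelian
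simple group of order divisible by $p$. Let $S$ be a perfect central
extension of $X$ with cyclic center of order prime to $p$, and let
$\nu\in\Irr(\Zz(S))$ be faithful. Let $Q$ be a Sylow $p$-subgroup of $S$,
and $\cA$ the group of automorphisms of $S$ which stabilize $Q$ and
centralize $\Zz(S)$. Then $X$ is ``good'' for $p$ if, for all such
$(S,\nu)$, there are an $\cA$-stable subgroup $N$ with
$\Nn_S(Q)\leq N<S$, an $\cA$-equivariant bijection
$$\Irr_{p'}(S|\nu)\longrightarrow\Irr_{p'}(N|\nu),\qquad
\theta\longmapsto\theta',$$
and, for each $\theta$, a finite group $K$ containing $S$ as a normal
subgroup, such that:
\begin{itemize}
\item[(a)] $\Zz(S)\leq\Zz(K)$, and $\Nn_K(Q)$ induces on $S$ exactly the
stabilizer $\cA_\theta$;
\item[(b)] $C=\Cen_K(S)$ is abelian and has a $K$-invariant linear
character $\varepsilon$ over $\nu$;
\item[(c)] the cohomology classes attached to
$\theta\cdot\varepsilon\in\Irr(SC)$ and
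$\theta'\cdot\varepsilon\in\Irr(NC)$ correspond under the natural
isomorphism $K/SC\simeq\Nn_K(N)/NC$.
\end{itemize}

\begin{theorem}\label{thm:main}
If $q$ is a power of a prime $p>3$, then $E_6(q)$ and ${}^2E_6(q)$ are
``good'' for $p$. More generally, let $G$ be as in \S\ref{sec:notation},
with $p$ good for $\bG$. If $X=G/\Zz(G)$ is non-abelian simple with
universal cover $G$, then $X$ is ``good'' for $p$.
\end{theorem}

\begin{proof}
In type $E_6$ with $p>3$, the group $X$ is simple with universal cover $G$
\cite[2.2.7 and \S6.1]{GLS}. So it suffices to prove the second assertion.
What remains is to translate Proposition~\ref{prop:descent} into
(a)--(c), which we do as in \cite[\S2]{Sp}.

By Steinberg's description of the automorphisms \cite[2.5.1]{GLS},
conjugation gives a surjection $A\to\Aut(G)$ with kernel $Z$. View $\nu$ as
a character of $\Zz(G)=G\cap Z$, so that $S=G/\ker\nu$. Let $Q$ and $N$ be
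the images of $U$ and $B$ in $S$. Then $N=\Nn_S(Q)<S$, and $\cA$ is induced
by the stabilizer of $\nu$ in $A'$. By Proposition~\ref{prop:descent}(2),
the characters $\theta$ and $\theta'$ lie over the same character of
$\Zz(G)$. So $\theta\mapsto\theta'$ restricts to an $\cA$-equivariant
bijection $\Irr_{p'}(S|\nu)\to\Irr_{p'}(N|\nu)$.

Fix $\theta$ over $\nu$, and take $P$, $P'$, $c$ and $\zeta$ from
Proposition~\ref{prop:descent}. Let $\mu\leq\C^\times$ be a finite group
containing the values of $c$ and $\zeta$. Let $\wh A$ be the set
$A_\theta\times\mu$ with the product
$$(a,t)(a',t')=(aa',\,c(a,a')\,tt'),$$
and let $\wh A'$ be the preimage of $A'_{\theta'}$ in $\wh A$. As $c$ is
inflated from $A_\theta/G$, the subgroup $G=G\times1$ is normal in $\wh A$,
and $(a,t)$ acts on it as $a$ does. The maps $(a,t)\mapsto tP(a)$ and
$(a,t)\mapsto tP'(a)$ are ordinary representations of $\wh A$ and $\wh A'$.
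On $\Cen_{\wh A}(G)=Z\times\mu$, both are given by the scalar
$\varepsilon(z,t)=t\zeta(z)$. Thus $\varepsilon$ is an $\wh A$-invariant
linear character.

Put $K=\wh A/\ker\varepsilon$. Since $G\cap\ker\varepsilon=\ker\nu$, the
image of $G$ in $K$ is $S$. As $G$ is perfect, an automorphism of $G$ which
is trivial on $S$ is trivial. Hence
$C=(Z\times\mu)/\ker\varepsilon$. This group is the image of $\mu$, so it
is central in $K$. Moreover
$\Nn_K(Q)=\Nn_K(N)=\wh A'/\ker\varepsilon$, and this group induces
$\cA_\theta$ on $S$. This gives (a) and (b). Finally, our two
representations extend $\theta\cdot\varepsilon$ to $K$ and
$\theta'\cdot\varepsilon$ to $\Nn_K(N)$. Both classes in (c) are therefore
trivial.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} also covers the groups
$\operatorname{PSL}_r(q)$ and $\operatorname{PSU}_r(q)$, with $p$ odd and
$r$ an odd prime, of \cite[Proposition 4.12]{Br}. It does not cover bad
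primes, for which~(\ref{eq:regular}) fails, or exceptional Schur
multipliers. For these we refer to~\cite{Sp}.
\end{remark}

\end{document}
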